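# Homology planes as Mazur manifolds, and Ramanujam spheres that are not Kirby–Ramanujam

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar and Şavk found three one-parameter families of homology planes whose boundaries also bound Mazur or Poénaru manifolds. We prove that all these surfaces, and the Ramanujam surface, are themselves interiors of Mazur manifolds. The same holds for every contractible surface of logarithmic Kodaira dimension one. Every surface in Zaidenberg's series $X_{s,M}$ is the interior of a Poénaru manifold. In the other direction, we give infinitely many homology planes whose boundaries bound no smooth contractible 4-manifold. This answers a problem of Aguilar and Şavk in the negative.

## 1. Introduction

Manifolds are smooth, corners are rounded, and $I=[0,1]$. For a smooth complex affine surface $S$, let $[S]$ be the complement of an open regular neighbourhood of the curve at infinity in a smooth completion. This compact 4-manifold is independent of the choices [Du], and its interior is diffeomorphic to $S$. Its boundary $\partial S$ is the usual plumbed 3-manifold at infinity.

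A *homology plane* is a smooth algebraic surface with the integral homology of a point. It is affine, and unless it is $\mathbb C^2$ its logarithmic Kodaira dimension $\bar\kappa$ is 1 or 2 [Fu].

A *Mazur manifold* is a contractible 4-manifold with exactly one handle of each index $0,1,2$. A *Poénaru manifold* is a contractible 4-manifold obtained by attaching one 2-handle to the exterior of a ribbon disc in $B^4$.

Following [AŞ], a non-trivial homology sphere is a *Ramanujam sphere* if it is the boundary of a homology plane. It is a *Kirby–Ramanujam sphere* if it also bounds a Mazur or Poénaru manifold.

### 1.1. Previous results

Kirby showed that the boundary of the Ramanujam surface $W(1)$ bounds a Mazur manifold [Man, p. 56]. Şavk [Ş] showed that the boundaries of a family $W(n)$ bound Poénaru manifolds with two 1-handles. The main theorem of [AŞ] treats three more families of homology planes:

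- $\partial X(n)$ bounds a Mazur manifold, where $\bar\kappa(X(n))=2$;
- $\partial Y(n)$ bounds a Poénaru manifold with two 1-handles, where $\bar\kappa(Y(n))=2$;
- $\partial Z(n)$ bounds a Poénaru manifold with $n+1$ 1-handles, where $\bar\kappa(Z(n))=1$.

These results concern only the boundaries. Question 1 of [AŞ] asks how the fillings are related to the surfaces. Problem 2 asks whether every Ramanujam sphere is Kirby–Ramanujam.

Recently Akagawa, Kasuya and Sugawara [AKS] drew Kirby diagrams of the tom Dieck–Petrie surfaces $A_{p,q}$, which form a subfamily of the contractible surfaces with $\bar\kappa=1$. Their diagrams have $q$ 1-handles and $q$ 2-handles. They give a procedure for cancelling a pair and apply it to $A_{2,3}$. For $q=2$ this leaves a Mazur diagram, so Theorem A(1) below overlaps with their work.

### 1.2. New results

Suppose the curve at infinity of $S$ has a node $\{zw=0\}$, and let $p,q$ be coprime positive integers. Blow up nodes over this point until a curve appears along which $z$ and $w$ vanish to orders $p$ and $q$. Add this curve, minus its two nodes, to $S$. We call this *cutting the node with weights $(p,q)$*; it is the "cutting a cycle" of [tDP, AŞ]. We use it to define two classes of surfaces.

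**Zaidenberg's surfaces.** Let $s\ge3$ be odd, and let $M=\begin{pmatrix}p_1&q_1\\p_2&q_2\end{pmatrix}$ have positive integer entries and determinant $\pm1$. Remove $C=\{u^2=x^s\}$ and $L=\{x=1\}$ from $\mathbb C^2$. Cut the two points of $C\cap L$ with weights $(p_i,q_i)$, where $p_i$ belongs to $C$ and $q_i$ to $L$. The result $X_{s,M}$ is contractible [Za1].

**Six-line surfaces.** Remove from $\mathbb P^1\times\mathbb P^1$ the lines $x_i=\{x=i\}$ and $y_i=\{y=i\}$ for $i\in\{0,1,\infty\}$. Put
$$(v_0,v_1,v_2,v_3)=(y_0,x_0,y_\infty,x_\infty).$$
For $i=1,2,3$, cut the node $e_i=v_{i-1}\cap v_i$ with weights $(p_i,q_i)$, where $p_i$ belongs to $v_{i-1}$. Then cut one more node $e_4$, either $x_\infty\cap y_0$ or $x_1\cap y_1$, with arbitrary weights. The first choice gives Zaidenberg's surfaces $X_T$ [Za2, §2.1]. The second includes $X(n)$.

**Theorem A.** *The manifold $[X]$ is a Mazur manifold in each of the following cases.*

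1. *$X$ is any contractible homology plane with $\bar\kappa(X)=1$.*
2. *$X=X_{s,M}$ with $p_1=1$ or $p_2=1$.*
3. *$X$ is a six-line surface that is a homology plane, and $p_1=p_2=1$, or $p_1=q_3=1$, or $q_2=q_3=1$.*

**Theorem B.** *For all $s$ and $M$, the manifold $[X_{s,M}]$ is a Poénaru manifold with one 0-handle, two 1-handles and two 2-handles.*

A contractible surface that is simply connected at infinity is $\mathbb C^2$ [Ra]. So every surface in Theorems A and B other than $\mathbb C^2$ has Kirby–Ramanujam boundary.

**Corollary C.** *For every $n\geq1$, the surfaces $W(n)$, $X(n)$, $Y(n)$ and $Z(n)$ are diffeomorphic to interiors of Mazur manifolds, and their boundaries bound these Mazur manifolds. Each of these surfaces is diffeomorphic to an open subset of $\mathbb R^4$.*

Thus the numbers $2$ and $n+1$ of 1-handles in [Ş, AŞ] drop to one. Moreover, the filling can be taken to be the homology plane itself.

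Contractibility cannot be dropped from Theorem A(1), even if we ask only about the boundary. The fundamental group of a homology plane with $\bar\kappa=1$ is that of a Seifert homology sphere $\Sigma$ (Proposition 5), and this group determines $\Sigma$ up to orientation.

**Theorem D.** *Let $X$ be a homology plane with $\bar\kappa(X)=1$, and let $\Sigma$ be the associated Seifert homology sphere. Suppose that the negative definite plumbing lattice of $\Sigma$ is not diagonalizable over $\mathbb Z$. Then $\partial X$ bounds no smooth contractible 4-manifold.*

*For example, the hypersurfaces*
$$2u+zu^2-3v-3zv^2-z^2v^3=z^{6n-2},\qquad n\ge1,$$
*in $\mathbb C^3$ are homology planes. Their boundaries are pairwise distinct irreducible Ramanujam spheres, and none is Kirby–Ramanujam.*

This answers [AŞ, Problem 2] in the negative. By [OS, El], the lattice hypothesis is equivalent to $d(\Sigma)\neq0$. The proof uses Taubes's periodic ends theorem, following Akbulut's observation about $\Sigma\#-\Sigma$. See [AKMR, Corollary D] for an earlier use of that idea to produce hyperbolic homology spheres that bound homology balls but no contractible manifolds.

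## 2. Four lemmas

We use two facts repeatedly. The product of a 3-dimensional $j$-handle with $I$ is a 4-dimensional $j$-handle. A $j$-handle and a $(j+1)$-handle cancel, whatever the framing, if the attaching sphere of the second meets the belt sphere of the first transversely in one point.

At a node $\{zw=0\}$ of the curve at infinity, $\partial S$ contains the torus $T=\{|z|=|w|=\varepsilon\}$. Let $a,b\in H_1(T)$ be the meridians of $\{z=0\}$ and $\{w=0\}$.

**Lemma 1.** *Cutting the node with weights $(p,q)$ changes $[S]$ by attaching $V\times I$, where $V$ is a solid torus. The region $\partial V\times I$ is glued to a collar $T\times I\subset\partial S$, and the meridian of $V$ goes to $pa+qb$.*

*Proof.* After the blow-ups, $S^1\times S^1$ acts on the preimage of the bidisc $\{|z|,|w|\le\varepsilon\}$. The orbit space is a polygon. The orbit $T$ is a vertex, and the curve to be added corresponds to a side.

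Omitting this curve from the curve at infinity enlarges $[S]$ by the preimage of a band joining that vertex to that side. Over the core arc of the band lies a solid torus, in which the isotropy circle of the added curve collapses. This circle acts by $(z,w)\mapsto(\lambda^pz,\lambda^qw)$, so its orbits have class $pa+qb$. ∎

Equivalently, a cut attaches a 2-handle along a simple curve of class $pa+qb$ in $T$, and then a 3-handle along the sphere obtained by compressing $T$.

**Lemma 2.** *Let $(B,\tau)$ be a 3-ball with a trivial two-string tangle, or a solid torus with one boundary-parallel arc. The exterior of $\tau$ in $B$ is obtained from a collar of the punctured surface $\partial B\setminus\nu(\tau)$ by attaching one 2-handle.*

*Proof.* There is a properly embedded disc, disjoint from $\tau$, that cuts $(B,\tau)$ into balls each containing one trivial arc. The exterior of a trivial arc in a ball is a collar of the twice-punctured boundary sphere. So the disc is the core of the required handle. ∎

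**Lemma 3.** *Let $K\subset S^3$ be a torus knot or the unknot, with exterior $E$ and meridian $\mu\subset\partial E$.*

*(a) $E\times I$ is a ribbon disc exterior, and it has a decomposition with one 0-handle, two 1-handles and one 2-handle.*

*(b) Attaching a 2-handle $h$ to $E\times I$ along $\mu\times\{\frac12\}$, with any framing, gives a Mazur manifold.*

*Proof.* Write $E$ as the exterior of a knotted arc in $B^3$. The product of this arc with $I$ is the standard ribbon disc for $K\#-K$, and its exterior is $E\times I$.

The knot $K$ lies on the torus of a genus one splitting $S^3=V_1\cup V_2$. Divide $K$ into two arcs $\tau_1,\tau_2$ and push the interior of $\tau_i$ into $V_i$. Then $H=V_1\setminus\nu(\tau_1)$ is a genus two handlebody. By Lemma 2, $E=H\cup\rho$ for a single 2-handle $\rho$ attached along the punctured torus. This proves (a).

For (b), take $\mu$ to be a meridian of $\tau_1$, so that it misses $\rho$. The trace of the push gives a properly embedded disc $\delta\subset H$ that meets $\mu$ once. Cutting $H$ along $\delta$ leaves a solid torus. Hence $H\times I$ is $S^1\times B^3$ together with a 1-handle whose cocore is $\delta\times I$, and $h$ cancels this 1-handle.

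What remains is $S^1\times B^3$ with the single 2-handle $\rho\times I$. Its fundamental group is $\pi_1(E)/\langle\!\langle\mu\rangle\!\rangle=1$ and its Euler characteristic is 1, so it is contractible. ∎

Contractible manifolds of the form in (b) go back to Gordon [Gor]. Gompf [Gom] studied their handle structures for double twist knots.

Let $P$ be a disc with two holes, whose boundaries $a_1,a_2$ are oriented counterclockwise. Let $t$ be the circle factor of $P\times S^1$. Define $E(p_1,q_1;p_2,q_2)$ by Dehn filling the two inner tori of $P\times S^1$ along the classes $p_ia_i+q_it$.

**Lemma 4.** *Suppose $p_1,p_2>0$ and $p_1q_2-p_2q_1=\pm1$. Then $E(p_1,q_1;p_2,q_2)\times I\cong E'\times I$, where $E'$ is the exterior of a $(p_1,p_2)$ torus knot.*

*Proof.* Put $E=E(p_1,q_1;p_2,q_2)$ and $E'=E(p_1,q_1;p_2,-q_2)$. Fill $E'$ along the outer boundary of $P$. The result is Seifert fibred over $S^2$ with at most two exceptional fibres, and its first homology has order $|p_1q_2-p_2q_1|=1$. So it is $S^3$. The core of the filling is a regular fibre, hence a $(p_1,p_2)$ torus knot.

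Split $P=P_1\cup_\alpha P_2$ along an arc $\alpha$ separating the holes. This splits $E=E_1\cup E_2$ and $E'=E_1\cup E_2'$ along $\alpha\times S^1$. A reflection of $P_2$ that reverses both $\alpha$ and $a_2$ induces a diffeomorphism $E_2\to E_2'$. Multiply it by the reflection of $I$.

On the gluing region $(\alpha\times I)\times S^1\cong D^2\times S^1$, the resulting map $E_2\times I\to E_2'\times I$ rotates $D^2$ by $\pi$ and fixes the $S^1$ coordinate. This is isotopic to the identity. After an adjustment in a collar, the map therefore extends by the identity over $E_1\times I$. ∎

## 3. Homology planes with $\bar\kappa=1$

We use the following structure theorem of Gurjar and Miyanishi ([GM]; see also [Mi, Ch. 3, §4]).

> A homology plane $X$ with $\bar\kappa(X)=1$ has a surjective untwisted $\mathbb C^*$-fibration $X\to\mathbb P^1$, all of whose fibres are irreducible.

Here *untwisted* means that the fibration is a product over a nonempty Zariski open subset of the base.

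**Proposition 5.** *Let $X$ be a homology plane with $\bar\kappa(X)=1$. There are a Seifert homology sphere $\Sigma$, a fibre $K\subset\Sigma$ with exterior $E$ and meridian $\mu$, and an integer $k\geq1$, such that*
$$[X]\cong (E\times I)\cup h. \tag{1}$$
*Here $h$ is a 2-handle attached along $\mu\times\{\frac12\}$ with framing $\pm k$ relative to the torus $\partial E\times\{\frac12\}$. In particular, $\pi_1(X)\cong\pi_1(\Sigma)$.*

The description of a single blow-up modification as a 2-handle attachment is due to McLean and is made explicit in [AKS, Theorem 2.12]. Step 3 below is its iterated form.

*Proof.* Choose an open set
$$U=(\mathbb P^1\setminus\{t_0,\dots,t_r\})\times\mathbb C^*\subset X,$$
with coordinates $(t,y)$, whose complement consists of the reduced fibres $G_0,\dots,G_r$. Since $H_1(X)=0$, the $r+1$ meridians of the $G_i$ generate $H_1(U)\cong\mathbb Z^{r+1}$. So each meridian is primitive.

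*Step 1: coordinates near a fibre.* Fix $G=G_i$. Put $\tau=t-t_i$, or $\tau=1/t$ if $t_i=\infty$. Let $X_i$ be the preimage of an affine neighbourhood of $t_i$ on which $\tau$ is regular and which contains no other $t_j$. The surface $X_i$ is affine.

Let $m>0$ and $n$ be the orders of $\tau$ and $y$ along $G$. They are coprime, because the meridian of $G$ is primitive. So there is a basis $\xi,\eta$ of the group of Laurent monomials in $\tau,y$ such that $\xi$ has order 1 and $\eta$ has order 0 along $G$. On $X_i$, the function $\eta$ is a unit and $\xi$ has divisor $G$.

Put $\eta_0=\eta$. Whenever $\eta_j$ is a constant $c_j$ on $G$, define the regular function
$$\eta_{j+1}=(\eta_j-c_j)/\xi.$$
We have $d\xi\wedge d\eta=\xi^j\,d\xi\wedge d\eta_j$, and the left side vanishes to finite order along $G$. So the process stops at some $k_i\ge0$, with $\eta_{k_i}$ nonconstant on $G$.

The birational morphism $(\xi,\eta_{k_i}):X_i\to\mathbb C^2$ is quasi-finite. By Zariski's Main Theorem it is an open immersion. It identifies $G$ with an open subset of $\{0\}\times\mathbb C^*$ if $k_i=0$, and of $\{0\}\times\mathbb C$ if $k_i\geq1$.

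A point of that curve missed by $G$ would be an isolated point of the complement of the image. By Hartogs's theorem this is impossible, since $X_i$ is affine. Hence $G\cong\mathbb C^*$ if $k_i=0$, and $G\cong\mathbb C$ otherwise.

*Step 2: the complement of the affine line.* Since $\chi(X)=1$ and $\chi(U)=0$, exactly one $G_i$ is an affine line. Call it $G_0$, and choose $t$ so that $t_0=\infty$. Multiply $y$ by a large power of $\prod_{i\geq1}(t-t_i)$, so that $y$ vanishes along $G_1,\dots,G_r$.

Apply Step 1 in these coordinates. It shows that $X\setminus G_0$ is obtained from $U$ by cutting the nodes $(t_i,0)$ for $i\geq1$.

We have $[U]=P_r\times S^1\times I$, where $P_r$ is a disc with $r$ holes. The torus of the $i$-th node is $\partial_iP_r\times S^1\times\{0\}$. Its collar can be isotoped in $\partial U$ onto $\partial_iP_r\times S^1\times I$. Lemma 1 then gives
$$[X\setminus G_0]\cong E\times I,$$
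where $E$ is a Dehn filling of $P_r\times S^1$ along its $r$ inner tori. No filling slope is the circle factor, because $m>0$ in Step 1. So $E$ is Seifert fibred over a disc.

*Step 3: the affine line.* Use the coordinates of Step 1 at $G_0$, and put $k=k_0\geq1$. The part $\partial E\times I$ of the boundary consists of tori on which $|t|$ and $|y|$ are constant. We may take $\partial E\times\{\frac12\}$ to be $\{|\xi|=\varepsilon,\ |\eta|=|c_0|\}$. Put
$$w=\xi^k\eta_k=\eta-c_0-c_1\xi-\dots-c_{k-1}\xi^{k-1}.$$

Adding $G_0$ attaches the 2-handle $h=\{|\xi|\le\varepsilon,\ |\eta_k|\le1\}$. Its attaching circle $\{|\xi|=\varepsilon,\ w=0\}$ is isotopic, for small $\varepsilon$, to
$$\mu=\{|\xi|=\varepsilon,\ \eta=c_0\}.$$
The torus framing corresponds to the push-off $w=\text{const}$, and the handle framing to the push-off $w=\xi^k$. They differ by $k$ full twists. This proves (1).

Let $\Sigma$ be the filling of $E$ along $\mu$. The coordinate $t$ winds nontrivially along $\mu$, so the Seifert fibration extends over $\Sigma$, with the core $K$ of the filling as a fibre. Finally,
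$$\pi_1(X)=\pi_1(E)/\langle\!\langle\mu\rangle\!\rangle=\pi_1(\Sigma),$$
so $\Sigma$ is a homology sphere. ∎

**Proof of Theorem A(1).** If $X$ is contractible, then $\Sigma$ is simply connected, so $\Sigma=S^3$. A fibre of a Seifert fibration of $S^3$ is a torus knot or the unknot. Now apply Lemma 3(b) to (1). ∎

## 4. Zaidenberg's surfaces

**Proof of Theorems B and A(2).** Put $\Delta=\{|x|\le2\}$ and $\Delta'=\{|u|\le R\}$, with $R$ large. Then $[\mathbb C^2\setminus(C\cup L)]$ is $\Delta\times\Delta'$ minus an open regular neighbourhood of $C\cup L$.

The chord $\beta=\Delta\cap\{\operatorname{Re}x=\frac12\}$ divides $\Delta$ into convex regions $\Delta_0\ni0$ and $\Delta_1\ni1$. Accordingly,
$$[X_{s,M}]=N_0\cup_H N_1.$$
Here $N_1$ includes the two pieces added by Lemma 1. The common part $H$ is the exterior of the two trivial arcs $C\cap(\beta\times\Delta')$ in the 3-ball $\beta\times\Delta'$.

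*The piece $N_1$.* Over $\Delta_1$, the curve $C$ consists of two disjoint sections, which we straighten by a fibre-preserving diffeomorphism. Before the cuts, this piece is therefore $P\times S^1\times I$. Here $P$ is a disc with two holes, and $S^1\times I$ is $\Delta_1$ minus a small disc about $1$.

The tori of the two nodes are $a_i\times S^1\times\{0\}$. On them, the meridians of $C$ and $L$ are $a_i$ and $t$. As in Step 2 above, Lemma 1 gives
$$N_1\cong E(p_1,q_1;p_2,q_2)\times I.$$
By Lemma 4, $N_1\cong E'\times I$, where $E'$ is the exterior of a $(p_1,p_2)$ torus knot.

*The piece $N_0$.* The action $\lambda\cdot(x,u)=(\lambda^2x,\lambda^su)$ of $\mathbb R_{>0}$ preserves $C$. Every nonzero orbit meets $\partial(\Delta_0\times\Delta')$ exactly once. So $C\cap(\Delta_0\times\Delta')$ is the cone on a knot $J$, the closure of the two-strand braid $\sigma_1^s$. Hence $N_0\cong E_J\times I$, where $E_J$ is the exterior of $J$, and $H\subset E_J\times\{1\}$.

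The ball complementary to $\beta\times\Delta'$ in this 3-sphere meets $J$ in a two-strand braid, which is a trivial tangle. By Lemma 2, $E_J=H^+\cup\rho$, where $H^+$ is $H$ enlarged by a collar and $\rho$ is a 2-handle. Gluing $H^+\times I$ to $N_1$ along $H\times\{1\}$ does not change the diffeomorphism type of $N_1$. Therefore
$$[X_{s,M}]\cong(E'\times I)\cup(\text{one 2-handle}). \tag{2}$$

This manifold is contractible, so Lemma 3(a) gives Theorem B. If $p_1=1$ or $p_2=1$, then $E'$ is a solid torus and $E'\times I\cong S^1\times B^3$. In that case (2) gives Theorem A(2). ∎

## 5. Six-line surfaces

**Proof of Theorem A(3).** Let $P$ be $\mathbb P^1$ minus small open discs about $0,1,\infty$, with boundary circles $\partial_0,\partial_1,\partial_\infty$. Before the cuts, the compact manifold is $P\times P$. The torus of the node $x_k\cap y_l$ is $T_{kl}=\partial_k\times\partial_l$.

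*Step 1: a handle decomposition.* Decompose $P$ into a 0-handle $D$ and two 1-handles $B_0,B_\infty$, where the cocore of $B_i$ joins $\partial_i$ to $\partial_1$. For $i,j\in\{0,\infty\}$, the product decomposition of $P\times P$ has:

- the 0-handle $D\times D$;
- four 1-handles $B_i\times D$ and $D\times B_j$, which we name $x_i$ and $y_j$ after the corresponding lines;
- four 2-handles $h_{ij}=B_i\times B_j$.

If $k\in\{i,1\}$ and $l\in\{j,1\}$, then $T_{kl}$ meets $h_{ij}$ in one square parallel to the core, and so meets its belt circle once. Otherwise $T_{kl}$ misses $h_{ij}$.

By Lemma 1, the cut at $e_i$ adds a 2-handle $g_i$ along a curve $\gamma_i$ in the torus of $e_i$. It also adds a 3-handle $f_i$ along the compressed torus. Parametrize the boundary circles of $P$ so that the squares above are small. We can then take each $\gamma_i$ to be a straight curve missing the squares.

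Thus all the $g_i$ are attached to the union of the 0-handle and the 1-handles. For $i\leq3$, the curve $\gamma_i$ runs geometrically $p_i$ times over the 1-handle $v_{i-1}$, $q_i$ times over $v_i$, and over no other 1-handle.

*Step 2: cancelling the 3-handles.* Put
$$(h_1,h_2,h_3,h_4)=(h_{00},h_{0\infty},h_{\infty\infty},h_{\infty0}).$$
For $i\le3$, the attaching sphere of $f_i$ meets the belt circle of $h_i$ once and misses the other $h_j$. For either choice of $e_4$, the attaching sphere of $f_4$ meets the belt circle of $h_4$ once.

After attaching the $g_i$, we may therefore attach the remaining handles in the order
$$h_1,f_1,\ h_2,f_2,\ h_3,f_3,\ h_4,f_4.$$
Each successive pair cancels. So $[X]\cong N\cup g_4$, where $N$ consists of the 0-handle, the 1-handles $v_0,\dots,v_3$, and the 2-handles $g_1,g_2,g_3$.

*Step 3: $N\cong S^1\times B^3$.* Cancel two pairs of handles in $N$, in the order shown.

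| Hypothesis | First pair | Second pair |
|---|---|---|
| $p_1=p_2=1$ | $(v_0,g_1)$ | $(v_1,g_2)$ |
| $p_1=q_3=1$ | $(v_0,g_1)$ | $(v_3,g_3)$ |
| $q_2=q_3=1$ | $(v_3,g_3)$ | $(v_2,g_2)$ |

At each stage the indicated 2-handle runs once over the indicated 1-handle, and no other remaining 2-handle of $N$ runs over that 1-handle. So the other attaching maps do not change. For some $j\in\{1,2,3\}$ we obtain
$$N\cong (D\times D)\cup v_{j-1}\cup v_j\cup g_j.$$

Now add back the cancelling pair $h_j,f_j$. The union $(D\times D)\cup v_{j-1}\cup v_j\cup h_j$ is a product of two annuli, that is, $T^2\times D^2$. The handles $g_j,f_j$ form $V\times I$, attached along $T^2\times(\text{an arc of }\partial D^2)$. So $T^2\times D^2$ is just a collar on $\partial V\times I$, and
$$N\cong V\times I\cong S^1\times B^3.$$

Hence $[X]$ has one handle of each index $0,1,2$. It is acyclic and its fundamental group is cyclic, so it is contractible. ∎

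**Proof of Corollary C.** The surfaces $Z(n)$ are contractible with $\bar\kappa=1$ [AŞ, §§2.2, 4], so Theorem A(1) applies. The surfaces $W(n)$ and $Y(n)$ are of the form $X_{3,M}$ with first row $(1,1)$ [AŞ, §§2.4, 4], so Theorem A(2) applies.

The surface $X(n)$ comes from the arrangement $L(3)$ of five lines with two triple points [AŞ, §2.3]. One blows up the triple points, obtaining curves $L_6,L_7$. One then cuts $L_2\cap L_3$, $L_2\cap L_7$ and $L_5\cap L_6$ with weights $(1,1)$, and $L_1\cap L_4$ with weights $(a,b)=(4n+1,3n+1)$.

Contracting $L_5$, the line through the triple points, gives $\mathbb P^1\times\mathbb P^1$ with
$$(L_3,L_2,L_7,L_6)=(y_0,x_0,y_\infty,x_\infty),\qquad \{L_1,L_4\}=\{x_1,y_1\}.$$
So $X(n)$ is a six-line surface with weights $(1,1),(1,1),(1,2)$ at $e_1,e_2,e_3$, and with $e_4=x_1\cap y_1$. Theorem A(3) applies. As a check, the first three cuts leave $H_1=\mathbb Z$, with the meridians of $x_1,y_1$ equal to $-3,4$. This recovers the condition $4b-3a=\pm1$ of [AŞ].

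Finally, the double of a Mazur manifold is $S^4$ [Maz], so its interior embeds in $\mathbb R^4$. ∎

## 6. Ramanujam spheres with no contractible filling

We use the following theorem of Taubes [Ta, Theorem 1.4 and Proposition 1.7].

> Suppose a homology sphere $\Sigma$ bounds a compact simply connected 4-manifold whose intersection form is definite and not diagonalizable over $\mathbb Z$. Then $\Sigma\#-\Sigma$ bounds no compact simply connected 4-manifold with definite intersection form.

**Proof of Theorem D.** Write $[X]=(E\times I)\cup h$ as in (1), with framing $\epsilon k$, where $\epsilon=\pm1$. Attach $k$ further 2-handles along $k$ unlinked meridians of the attaching circle of $h$, each with framing $\epsilon$. Let $Q$ be the cobordism starting at $\partial X$ that these handles form.

Blowing down the $k$ meridians changes the framing of $h$ to the torus framing. With that framing, $h$ is the product with $I$ of a 3-dimensional 2-handle attached to $E$ along $\mu$. The union of $E$ and that handle is $\Sigma^\circ$, the complement of an open ball in $\Sigma$. Hence
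$$[X]\cup Q\;\cong\;(\Sigma^\circ\times I)\,\#\,k(\epsilon\,\mathbb{CP}^2).$$
So $Q$ is a cobordism from $\partial X$ to $\Sigma\#-\Sigma$. Since $[X]$ is acyclic, the intersection form of $Q$ is $k\langle\epsilon\rangle$.

Suppose $\partial X$ bounds a contractible manifold $W$. Then $W\cup Q$ is obtained from $W$ by attaching 2-handles, so it is simply connected. Its intersection form $k\langle\epsilon\rangle$ is definite, and its boundary is $\Sigma\#-\Sigma$. But the plumbing bounded by $\Sigma$ is simply connected, definite and non-diagonalizable. This contradicts Taubes's theorem.

*The examples.* For pairwise coprime $a,b,c\ge2$, put
$$X_{a,b,c}=\left\{\frac{(1+zu)^a-(1+zv)^b}{z}=z^{c-1}\right\}\subset\mathbb C^3.$$
These are variants of the tom Dieck–Petrie hypersurfaces, which are the case $c=1$; compare [Za2].

Let $S=\{x^a-y^b=z^c\}\setminus\{0\}$ and $F=S\cap\{z=0\}$. Weighted scaling gives
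$$(S,F)\cong(\Sigma(a,b,c),K)\times\mathbb R,$$
where $K$ is the exceptional fibre of order $c$. So $[S\setminus F]=E\times I$, where $E$ is the exterior of $K$.

The substitution $x=1+zu$, $y=1+zv$ identifies $X_{a,b,c}$ with the blow-up of $S$ at $(1,1,0)$ minus the proper transform of $F$. In particular, $X_{a,b,c}$ is smooth. The local calculation in Step 3 of Proposition 5 shows that it has the form (1) with $k=1$.

Since $E$ is a homology circle with $H_1(E)$ generated by $\mu$, the surface $X_{a,b,c}$ is a homology plane. Its fundamental group is $\pi_1(\Sigma(a,b,c))$. It contains the $\mathbb C^*$-fibred open set $S\setminus F$, so $\bar\kappa\leq1$. It is not $\mathbb C^2$, so $\bar\kappa=1$.

The hypersurfaces in the theorem are $X_{2,3,c}$ with $c=6n-1$. The negative definite plumbing graph of $\Sigma(2,3,6n-1)$ contains the $E_8$ graph. Its lattice therefore has an $E_8$ summand and is not diagonalizable. By the first part, $\partial X_{2,3,c}$ bounds no contractible manifold.

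It remains to distinguish these boundaries. By (1), $\partial X_{2,3,c}$ is obtained from the double of $E$ by surgery on $\mu$, with coefficient $\pm1$ relative to the torus $\partial E$. Equivalently, it is $E\cup-E$ glued by a Dehn twist along $\mu$.

The piece $E$ is Seifert fibred over a disc with exceptional fibres of orders 2 and 3. It is irreducible with incompressible boundary, so the union is irreducible. A regular fibre in $\partial E$ has intersection number $\pm c$ with $\mu$. After the twist, the fibres of the two pieces therefore have intersection number $\pm c^2$. So the torus is the JSJ torus, and $c^2$ is a topological invariant of the boundary. ∎

**Corollary 6.** *Let $X$ be a homology plane with $\bar\kappa(X)=1$ and finite fundamental group. Then $\partial X$ is Kirby–Ramanujam if and only if $X$ is contractible.*

*Proof.* Here $\Sigma$ is either $S^3$ or the Poincaré sphere. Apply Theorem A(1) or Theorem D respectively. ∎

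## 7. Cases not settled here

For $\bar\kappa=1$, our results decide the Kirby–Ramanujam property except when $\Sigma\ne S^3$ and $d(\Sigma)=0$. The surface $X_{2,3,7}$ is such a case.

For $\bar\kappa=2$, we do not treat all contractible surfaces, and we do not know whether every $[X_{s,M}]$ is Mazur. When $s=3$ and $M$ has rows $(n,1)$ and $(n+1,1)$, decomposition (2) presents the trivial group as
$$\langle a_1,a_2\mid a_1^n=a_2^{n+1},\ a_1a_2a_1=a_2a_1a_2\rangle .$$
This is the Akbulut–Kirby presentation from the Andrews–Curtis problem, which suggests that a further cancellation may be difficult.
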